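\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Spherical Functions of Circular Ensembles]
{Spherical Functions of Circular Ensembles:\\ A Phase Transition at $\beta=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spherical functions of Dyson's circular ensembles keep a nondegenerate value distribution in large rank. Let $W$ be a Jack polynomial of arbitrary highest weight, evaluated on the circular $\beta$-ensemble of $n$ points and scaled so that $\ee|W|^2=1$. As $n\to\infty$, $W$ tends to zero in probability exactly when the number of rows ($\beta<2$), the number of columns ($\beta>2$), or their sum ($\beta=2$) tends to infinity. No relation between the weight and $n$ is assumed. Thus $U(n)/O(n)$ and $U(2n)/USp(2n)$, unlike the unitary group, carry nondegenerate spherical functions of unbounded complexity. We also show that only the trace has a standard normal limit.
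\end{abstract}

\maketitle

\section{Introduction}

Diaconis and Shahshahani \cite{DS} proved that the traces of the powers of a Haar distributed unitary matrix are asymptotically independent Gaussians, and Johansson \cite{Jo} showed that the convergence is extremely fast. Jiang and Matsumoto \cite{JM} treated the circular $\beta$-ensembles by moments, and Webb \cite{We} treated them by Stein's method. Fulman \cite{Fu} gave a form of Stein's method for characters of compact Lie groups and spherical functions of compact symmetric spaces, and applied it to the trace in Dyson's circular ensembles. He left open the larger goal of limit theorems for the higher characters, for which a normal limit need not exist.

For weights that grow with the rank, the results that we know of concern a single column or a single row. The one column case is that of the coefficients of the characteristic polynomial. Answering a question of Diaconis and Gamburd \cite{DG}, Najnudel, Paquette and Simm \cite{NPS} showed that for $\beta=2$ the middle coefficient tends to zero in probability, although its variance is one. They also found the order of magnitude of the coefficients for $\beta\ge2$. Soundararajan and Zaman \cite{SZ} studied the limiting Gaussian model, and limit laws were found in \cite{NPSV} and \cite{AN}. In the one row case, Verreault and Xu \cite{VX} recently proved that the character of the $k$th symmetric power of $U(n)$ tends to zero in probability as $\min(k,n)\to\infty$.

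This paper treats every highest weight and every $\beta>0$. Let $\pp_n$ be the probability measure on the torus $\TT^n$ with density proportional to $\prod_{i<j}|x_i-x_j|^\beta$. For a signature $\lambda=(\lambda_1\ge\cdots\ge\lambda_n)\in\mathbb{Z}^n$, let $P_\lambda$ be the Jack polynomial with parameter $2/\beta$, and put
\[ W_\lambda=P_\lambda(x)/\sqrt{\ee|P_\lambda|^2}, \qquad x\sim\pp_n . \]
For $\beta=1,2,4$ these are the spherical functions of $U(n)/O(n)$, $U(n)$ and $U(2n)/USp(2n)$, with the normalization of \cite{Fu}. Define
\[ \row(\lambda)=n-(\text{largest multiplicity of an entry}), \qquad \col(\lambda)=\lambda_1-\lambda_n . \]
For a partition with at most $n/2$ parts these are the numbers of rows and of columns. Finally let
\[ d_\beta(\lambda)=\begin{cases}\row(\lambda) & \text{if } \beta<2,\\ \row(\lambda)+\col(\lambda) & \text{if } \beta=2,\\ \col(\lambda) & \text{if } \beta>2.\end{cases} \]

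\begin{theorem}\label{main}
Fix $\beta>0$. Let $n\to\infty$, and let $\lambda=\lambda(n)$ be arbitrary signatures.
\begin{enumerate}
\item If $d_\beta(\lambda)\to\infty$, then $\ee|W_\lambda|\to0$.
\item If $d_\beta(\lambda)$ is bounded, then $\liminf\ee|W_\lambda|>0$.
\end{enumerate}
In particular, $W_\lambda\to0$ in probability if and only if $d_\beta(\lambda)\to\infty$.
\end{theorem}

\begin{theorem}\label{normal}
In the same setting, $W_\lambda$ converges in distribution to a standard complex normal if and only if $\row(\lambda)=\col(\lambda)=1$ for all large $n$. It never converges to a standard real normal.
\end{theorem}

The condition in Theorem \ref{normal} says that $P_\lambda$ is the trace or its conjugate, times a power of the determinant.

{\it Remarks}:
\begin{enumerate}
\item For $\beta<2$ the rows in Theorem \ref{main}(2) may have either sign and any lengths, however large compared with $n$. For $\beta>2$ the columns may have any heights. So the behavior of the symmetric spaces cannot be guessed from that of the group, and is opposite for $\beta=1$ and $\beta=4$.
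\item The measure $|W_\lambda|^2\pp_n$ is the law of the positions in an excited state of the Calogero--Sutherland model, and $\ee|W_\lambda|$ is its Hellinger affinity with the ground state. Theorem \ref{main} says exactly which excited states can be told from the ground state, with vanishing error, by one observation of the positions.
\item We obtain no rate in part (1). In part (2) we identify the limit law only in some cases, such as Theorem \ref{onerow}. The other families of symmetric spaces are not treated.
\end{enumerate}

Part (1) is proved by showing that the traces of powers have mutually singular limits under $\pp_n$ and $|W_\lambda|^2\pp_n$. This is the strategy used in \cite{VX} for one row and $\beta=2$. Here we find the limit for a general weight from the Pieri rule. It is a Gaussian field with finitely many point charges, which correspond to the quasiparticles and quasiholes of \cite{Ha}. The charges have sizes $\sqrt{\beta/2}$ and $\sqrt{2/\beta}$, and a charge of size at least one can be detected. This is the source of the transition.

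Part (2) cannot be read off from finitely many traces. It uses three ingredients:
\begin{itemize}
\item An explicit test function with known inner product against $P_\lambda$. We bound one of its moments of order greater than two by multiplicative chaos. The martingale approach to the chaos follows \cite{NPS}.
\item A comparison with the Gaussian model. It comes from the Killip--Nenciu matrix model \cite{KN}, used as in Chhaibi and Najnudel \cite{CN}, and an integral formula of Okounkov and Olshanski \cite{OO}.
\item Stein's identity for eigenfunctions, in the infinitesimal form used by Meckes \cite{Me}. It allows us to remove the longest row when that row has length of order $n$ or more.
\end{itemize}

Section \ref{back} gives background. Section \ref{deg} proves part (1) of Theorem \ref{main}, and Section \ref{nondeg} proves part (2). Section \ref{examples} proves Theorem \ref{normal} and discusses Dyson's three ensembles.

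\section{Jack Polynomials and Stein's Identity}\label{back}

This section collects the facts used later. Throughout, $\theta=\beta/2$, so that the parameter $\alpha$ of \cite{Mac} is $1/\theta$. Implied constants may depend on $\theta$ and on any stated bound for the number of rows or columns, but not on $n$ or on their lengths. Integrals over $\TT$ use normalized arc length, and $\|\cdot\|_q$ is the $L^q$ norm. Since $\|W_\lambda\|_2=1$, H\"older's inequality shows that for $1\le q<2$ one has $\|W_\lambda\|_q\to0$ if and only if $W_\lambda\to0$ in probability.

\subsection{Jack polynomials}

References for this subsection are Chapter VI of \cite{Mac}, Chapter 12 of \cite{Fo}, and \cite{St}.

The symmetric Laurent polynomial $P_\lambda$ is homogeneous, has real coefficients, and equals the monomial function $m_\lambda$ plus terms lower in the dominance order. Adding $1$ to every entry multiplies it by $x_1\cdots x_n$, and $\overline{P_\lambda}=P_{(-\lambda_n,\dots,-\lambda_1)}$. Neither operation changes $|W_\lambda|$ or $d_\beta(\lambda)$. The highest power of $x_1$ in $P_\lambda$ is $x_1^{\lambda_1}$, with coefficient $P_{(\lambda_2,\dots,\lambda_n)}(x_2,\dots,x_n)$.

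The normalizing constant of $\pp_n$ is $\Xi_n=\Gamma(1+\theta n)/\Gamma(1+\theta)^n$. The $P_\lambda$ are orthogonal, and with $\ell_i=\lambda_i-\theta i$,
\begin{equation}\label{norm1}
\|P_\lambda\|_2^2=\frac{n!}{\Xi_n}\prod_{i<j}h(\ell_i-\ell_j),\qquad h(t)=\frac{\Gamma(t+\theta)\Gamma(t+1-\theta)}{\Gamma(t)\Gamma(t+1)} .
\end{equation}
For $t\ge\theta$ one has $\log h(t)=\theta(\theta-1)/t+O(t^{-2})$. For a partition, in terms of the arm, leg, coarm and coleg $a,l,a',l'$ of a box,
\begin{equation}\label{norm2}
\|P_\lambda\|_2^2=\prod_{\text{boxes}}\frac{a+\theta l+1}{a+\theta l+\theta}\cdot\frac{\theta n+a'-\theta l'}{\theta n+a'-\theta l'+1-\theta}.
\end{equation}

Let $\Lambda$ be the algebra of symmetric functions, with power sums $p_k$ and elementary functions $e_k$. Let $Z_1,Z_2,\dots$ be independent standard complex normals. The \emph{Gaussian model} is the substitution $p_k=\sqrt{k/\theta}\,Z_k$, and $\|F\|_{q,\G}$ is the $L^q$ norm of $F\in\Lambda$ in this model. The $P_\lambda$ are orthogonal in it, and $\|P_\lambda\|_{2,\G}^2$ is the limit of \eqref{norm2} as $n\to\infty$. Hence the joint moments of
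\[ \xi_k=\sqrt{\theta/k}\;p_k(x) \]
under $\pp_n$ converge to those of the $Z_k$, and $\|F\|_q\to\|F\|_{q,\G}$ for fixed $F$ and $q$.

We use the duality theorem in the following form. The automorphism $p_k\mapsto(-1)^{k-1}\theta^{-1}p_k$ carries $P_\lambda/\|P_\lambda\|_{2,\G}$ to the corresponding function for the transposed partition $\lambda'$ and the parameter $1/\theta$.

Define $g_j$ by $\sum_jg_jz^j=\prod_i(1-zx_i)^{-\theta}$, so that $g_j=\frac{(\theta)_j}{j!}P_{(j)}$. For a partition $\mu$,
\begin{equation}\label{tri}
e_{\mu_1}e_{\mu_2}\cdots\in P_{\mu'}+\sum_{\kappa<\mu'}\mathbb{R}P_\kappa,\qquad
g_{\mu_1}g_{\mu_2}\cdots\in\frac{P_\mu}{\|P_\mu\|_{2,\G}^2}+\sum_{\kappa>\mu}\mathbb{R}P_\kappa .
\end{equation}

\begin{lemma}\label{norms}
\begin{enumerate}
\item If $\lambda$ has at most $t$ nonzero entries and $n>2t$, then
$\|P_\lambda\|_2^2\asymp\prod_{\lambda_i\ne0}\min(|\lambda_i|,n)^{1-\theta}$. If $\lambda$ is also a partition, then $\|P_\lambda\|_{2,\G}^2\asymp\prod_{\lambda_i\neq0}\lambda_i^{1-\theta}$.
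\item If $\lambda$ is a partition with $t$ columns, of heights $k_1,\dots,k_t<n$, then
$\|P_\lambda\|_2^2\asymp\prod_a\min(k_a,n-k_a)^{1/\theta-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide \eqref{norm1} by its value at $\lambda=0$. Pairs of zero entries cancel, and pairs of nonzero entries contribute $\asymp1$. An entry of modulus $k\ge1$, paired with the zero entries, contributes
\[ \asymp\exp\sum_{j\le n}\theta(\theta-1)\Big(\frac1{k+\theta j}-\frac1{\theta j}\Big)\asymp\Big(\frac{kn}{k+n}\Big)^{1-\theta}. \]
This proves (1), the second claim following as $n\to\infty$. For (2), the boxes of a column of height $k$ contribute $\asymp k^{1/\theta-1}$ to the first fraction in \eqref{norm2}, and $\asymp((n-k)/n)^{1/\theta-1}$ to the second.
\end{proof}

\begin{lemma}\label{pieri}
Put $v(t)=1+\frac{\theta(1-\theta)}{t(t+1)}$. Then
\begin{equation}\label{P}
e_kW_\lambda=\sum_I\Big(\prod_{i\in I,\ j\notin I}\sqrt{v(\ell_i-\ell_j)}\Big)W_{\lambda+1_I},
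\end{equation}
summed over the $k$-element sets $I$ for which $\lambda+1_I$ is a signature. The coefficients are $\asymp_k1$, and the factors with $|\ell_i-\ell_j|>D$ together contribute $1+O_k(1/D)$. The same holds in the Gaussian model, with $n=\infty$.
\end{lemma}

\begin{proof}
By the Pieri rule \cite[VI.6]{Mac}, the coefficient of $P_{\lambda+1_I}$ in $e_kP_\lambda$ is the product of $v(\ell_i-\ell_j)$ over $i\in I$, $j\notin I$ with $i>j$. Since $h(t+1)/h(t)=v(t)=v(-1-t)$, the ratio $\|P_{\lambda+1_I}\|_2^2/\|P_\lambda\|_2^2$ is the analogous product over $i<j$ divided by the product over $i>j$. This gives \eqref{P}. Every argument of $v$ that occurs is at least $\theta$ or at most $-1-\theta$, and there $|\log v(t)|\le Ct^{-2}$. The estimates follow because the $\ell_j$ are at least $\theta$ apart. For the last claim let $n\to\infty$.
\end{proof}

For partitions $\mu,\nu$ with at most $n$ parts between them, write $[\mu,\nu]$ for the signature $(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$.

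\begin{lemma}\label{twosided}
The difference $P_\mu\overline{P_\nu}-P_{[\mu,\nu]}$ is a linear combination of the $P_{[\kappa,\tau]}$ with $\kappa\subsetneq\mu$ and $\tau\subsetneq\nu$.
\end{lemma}

\begin{proof}
Multiplication by $e_k$ can only raise entries, and multiplication by $\overline{e_k}$ can only lower them. So each constituent lies entrywise between $[\emptyset,\nu]$ and $[\mu,\emptyset]$. Now compare degrees and leading monomials.
\end{proof}

\subsection{Comparison with the Gaussian model}

For a polynomial $T$ with $T(0)=1$ and for $F\in\Lambda$, define $F(T)$ by substituting the coefficient of $(-z)^k$ for $e_k$. Let $\alpha_0,\alpha_1,\dots$ and $\eta$ be independent and rotation invariant, with $|\alpha_j|^2\sim\mathrm{Beta}(1,\theta(j+1))$ and $|\eta|=1$. Put $T_0=1$ and
\begin{align*}
T_{j+1}(z)&=T_j(z)-\alpha_jz^{j+1}\overline{T_j(1/\bar z)},\\
\chi_n(z)&=T_{n-1}(z)-\eta z^n\overline{T_{n-1}(1/\bar z)} .
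\end{align*}

\begin{lemma}\label{model}(\cite{KN}, \cite{KK})
One can realize $x\sim\pp_n$ and an independent vector $w\sim\mathrm{Dirichlet}(\theta,\dots,\theta)$ so that
\[ \chi_n(z)=\prod_j(1-zx_j),\qquad T_{n-1}(z)=\sum_iw_i\prod_{j\ne i}(1-zx_j). \]
\end{lemma}

\begin{proof}
Start from $x,w$ and let $T$ be the last sum. Direct calculation gives $\prod_j(1-zx_j)=T(z)-\eta'z^n\overline{T(1/\bar z)}$ with $\eta'=-\prod_j(-x_j)$. By \cite{KN}, the Verblunsky coefficients $a_0,\dots,a_{n-1}$ of $\sum w_i\delta_{x_i}$ are independent, $a_j$ has the law of $\alpha_{n-2-j}$ for $j\le n-2$, and $a_{n-1}=\overline{\eta'}$ is uniform. By Cramer's rule, $z^{n-1}T(1/z)$ is the characteristic polynomial of the CMV matrix with its first row and column removed. By \cite[Section 5]{KK}, this is the monic orthogonal polynomial with Verblunsky coefficients $-\bar a_{n-2}a_{n-1},\dots,-\bar a_0a_{n-1}$. By rotation invariance, $(T,\eta')$ has the law of $(T_{n-1},\eta)$.
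\end{proof}

For a partition $\kappa$ with fewer than $n$ parts, put
\[ \rho_\kappa=\frac{P_\kappa(1^{n-1})}{P_\kappa(1^n)}=\prod_{\text{boxes}}\frac{\theta(n-1)+a'-\theta l'}{\theta n+a'-\theta l'} . \]
If $F=\sum c_\kappa P_\kappa$ involves only such partitions, put $F^\rho=\sum\rho_\kappa c_\kappa P_\kappa$.

\begin{lemma}\label{compare}
Let $q\ge1$. For all $F\in\Lambda$ one has $\|F(T_{n-1})\|_q\le\|F\|_{q,\G}$. When $F^\rho$ is defined, $\|F^\rho(x)\|_q\le\|F(T_{n-1})\|_q$.
\end{lemma}

\begin{proof}
Given $T_j$, the variable $F(T_{j+1})$ is a holomorphic polynomial in $\alpha_j$, so its conditional mean is $F(T_j)$. The same applies to $\eta$. Hence
\begin{equation}\label{mart}
\ee[F(\chi_m)\mid\alpha_0,\dots,\alpha_{n-2}]=F(T_{n-1})\qquad(m\ge n).
\end{equation}
Jensen's inequality and $m\to\infty$ give the first claim.

For real $x$, the zeros of $\sum_iw_i/(z-x_i)$ have the Dixon--Anderson density \cite{An}. The mean of $P_\kappa$ under this density is $\rho_\kappa P_\kappa(x)$, by \cite[Section 6]{OO}. Both sides are polynomials in $x$, so the identity also holds on $\TT^n$. Thus $\ee[F(T_{n-1})\mid x]=F^\rho(x)$, and Jensen's inequality applies again.
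\end{proof}

\subsection{Stein's identity}

Write $D_i=x_i\partial/\partial x_i$ and $|\nabla F|^2=\sum_i|D_iF|^2$. The polynomial $P_\lambda$ is an eigenfunction of $\sum_iD_i^2+\theta\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(D_i-D_j)$, with eigenvalue
\[ \epsilon_\lambda=\sum_i\lambda_i\big(\lambda_i+\theta(n+1-2i)\big). \]
Integration by parts gives Stein's identity
\begin{equation}\label{steinid}
\ee\sum_iD_iW_\lambda\,\overline{D_iF}=\epsilon_\lambda\,\ee\,W_\lambda\overline F
\end{equation}
for smooth symmetric $F$. In particular $\ee|\nabla W_\lambda|^2=\epsilon_\lambda$.

\begin{lemma}\label{stein}
If $\ee|W_\lambda|\to0$, then $|\nabla W_\lambda|^2/\epsilon_\lambda\to0$ in probability.
\end{lemma}

\begin{proof}
Write $W=W_\lambda$, take $F=W(1+|W|^2)^{-1/2}$ in \eqref{steinid}, and take real parts. This gives $\ee\big[(1+|W|^2)^{-3/2}|\nabla W|^2\big]\le\epsilon_\lambda\ee|W|$.
\end{proof}

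\section{Degenerate Limits}\label{deg}

This section proves part (1) of Theorem \ref{main}. Let $\qq_\lambda=|W_\lambda|^2\pp_n$, with expectation $\ee_\lambda$. For $0\le f\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sep}
\ee|W_\lambda|\le\sqrt{\ee f}+\sqrt{\ee_\lambda(1-f)} .
\end{equation}
So it is enough to separate $\qq_\lambda$ from $\pp_n$. Subsection \ref{many} does this when $\lambda$ has many distinct entries, and Subsection \ref{few} treats the remaining case.

\subsection{Many distinct entries}\label{many}

\begin{lemma}\label{corners}
If the number $t$ of distinct entries of $\lambda$ tends to infinity, then $\ee|W_\lambda|\to0$.
\end{lemma}

\begin{proof}
Let $A$ be the set of the $t$ indices $i$ at which $\lambda_i$ can be raised. For $i\in A$ let $\tau_i=\prod_{j\ne i}v(\ell_i-\ell_j)\asymp1$, and let $s=\sum_A\tau_i\asymp t$. Fix $m$ and $D$, and expand $p_1^mW_\lambda$ by \eqref{P}.

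Suppose that $I\subset A$ has $m$ elements, pairwise more than $D$ apart. Then $\lambda+1_I$ is reached in $m!$ orders, and its coefficient is $m!\prod_I\sqrt{\tau_i}\,(1+O_m(1/D))$. In any signature that occurs, each raised index is within $m$ of a raised index in $A$. So there are only $O_{m,D}(t^{m-1})$ other signatures, and their coefficients are bounded. Letting $t\to\infty$ and then $D\to\infty$,
\[ \ee_\lambda|p_1|^{2m}=\|p_1^mW_\lambda\|_2^2=(1+o(1))\,m!\,s^m . \]
Thus $|p_1|^2/s$ is asymptotically exponential under $\qq_\lambda$, while $\ee|p_1|^2$ is bounded. Apply \eqref{sep} to the indicator of $|p_1|^2>\sqrt s$.
\end{proof}

\subsection{Boundedly many distinct entries}\label{few}

Encode $\lambda$ as a word. Write one letter $\bullet$ for each entry, put $\lambda_i-\lambda_{i+1}$ letters $\circ$ between the $i$th and the next, and put infinitely many letters $\circ$ at both ends. Raising an entry is the \emph{move} $\circ\bullet\to\bullet\circ$. Call a maximal run of $\bullet$ a \emph{block}, and a maximal run of $\circ$ a \emph{gap}.

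Pass to a subsequence along which the number of runs is constant, and each run either has constant length or is \emph{long}, meaning that its length tends to infinity. The two end gaps count as long. A \emph{cluster} is the fixed, possibly empty, word between two consecutive long runs. It has one of four types: gap--gap, gap--block, block--gap or block--block. Let $q$ be the number of gap--block clusters. Since $n\to\infty$ there is a long block, so $q\ge1$.

\begin{lemma}\label{cluster}
There is a $K_0$ such that under $\qq_\lambda$ the finite dimensional distributions of $(\xi_k)_{k>K_0}$ converge to those of
\begin{equation}\label{limit}
\sqrt q\,Z_k+\frac1{\sqrt k}\sum_{y\in Y}\sigma_yy^k .
\end{equation}
Here $Y$ is a finite family of random points of $\TT$, independent of the $Z_k$. Each letter $\bullet$ in a gap--gap cluster contributes a point with charge $\sigma_y=\theta^{1/2}$. Each letter $\circ$ in a block--block cluster contributes a point with charge $\sigma_y=-\theta^{-1/2}$. Each point is uniformly distributed, and the points are almost surely distinct.
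\end{lemma}

\begin{proof}
Extend each cluster $\cC$ to a doubly infinite word by continuing the two adjacent long runs forever. Let $\mathcal H_\cC$ have as an orthonormal basis the words obtained from it by finitely many moves, and let $\Omega_\cC$ be the initial word. The differences $\ell_i-\ell_j$ can be read from a word. So the right side of \eqref{P} defines operators $e_{k,\cC}$ on $\mathcal H_\cC$, the products being absolutely convergent.

Fix $F\in\Lambda$. The expansion of $FW_\lambda$ involves only signatures obtained by boundedly many moves, and for large $n$ each move occurs near a unique cluster. We identify these signatures with basis vectors of $\bigotimes_\cC\mathcal H_\cC$. By Lemma \ref{pieri}, distant factors in \eqref{P} are negligible. Hence the matrix entries of $\sum_ke_kz^k$ converge to those of $\bigotimes_\cC\sum_ke_{k,\cC}z^k$. In particular the $e_{k,\cC}$ commute.

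Taking logarithms, the entries of $p_k$ converge to those of $\sum_\cC p_{k,\cC}$, where $p_{k,\cC}$ is the usual polynomial in the $e_{j,\cC}$. The entries of $p_{k,\cC}$ are the limits of those entries of $p_k$ in which only $\cC$ changes. With $\Omega=\bigotimes\Omega_\cC$, it follows that
\[ \ee_\lambda F\overline{F'}=\langle FW_\lambda,F'W_\lambda\rangle\to\langle F\Omega,F'\Omega\rangle\qquad(F,F'\in\Lambda). \]
We now identify $p_{k,\cC}$ for each type of cluster.

\emph{Gap--gap, with $m$ letters $\bullet$.} The operators are those of \eqref{P} in $m$ variables. So $p_{k,\cC}$ is multiplication by $y_1^k+\dots+y_m^k$ in $L^2(\pp_m)$, and $\Omega_\cC=W_\kappa$ for a fixed $\kappa$. The points $y_a$ have the law $\qq_\kappa$, which is symmetric, is rotation invariant, and has a density.

\emph{Gap--block.} The operators are those of \eqref{P} in the Gaussian model, and $\Omega_\cC$ is a multiple of a fixed $P_\kappa$. This is a function of $Z_1,\dots,Z_{|\kappa|}$. So for $k>|\kappa|$ the cluster contributes independent Gaussians $\sqrt{k/\theta}\,Z_k$.

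\emph{Block--gap.} Only boundedly many successive moves are possible, so $p_{k,\cC}=0$ for large $k$.

\emph{Block--block, with $m$ letters $\circ$.} The same cluster occurs, with $n=\infty$, in a sequence of partitions with $m$ long columns. The convergence above holds for these partitions in the Gaussian model. Their transposes have $m$ long rows, which form a gap--gap cluster. By duality, $p_{k,\cC}$ is equivalent to multiplication by $(-1)^{k-1}\theta^{-1}(y_1^k+\dots+y_m^k)$, where the $y_a$ are as in the first case but with parameter $1/\theta$. Replacing $y_a$ by $-y_a$ gives $-\theta^{-1}\sum_ay_a^k$.

The tensor product makes the clusters independent. Thus the joint moments of $(\xi_k)_{k>K_0}$ converge to those of \eqref{limit}. That law is determined by its moments, since it is a Gaussian plus a bounded vector.
\end{proof}

\begin{lemma}\label{singular}
If $q\ge2$, or if some charge has $|\sigma_y|\ge1$, then $\ee|W_\lambda|\to0$.
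\end{lemma}

\begin{proof}
It suffices to show that the law of \eqref{limit} is singular with respect to that of $(Z_k)_{k>K_0}$. The indicator of a separating set can then be approximated, under both laws, by a continuous function $0\le f\le1$ of finitely many coordinates, and \eqref{sep} applies.

If $q\ge2$, the averages of $|\xi_k|^2$ tend to $q$ under one law and to $1$ under the other. Suppose that $q=1$. For a sequence $(\xi_k)$ put
\[ S_j(z)=2\re\sum_{K_0<k\le2^j}\xi_k\bar z^k/\sqrt k,\qquad M_j=\max_{z\in\TT}|S_j(z)| . \]
If $\xi_k=Z_k$, then $\ee e^{\pm S_j(z)}\le C2^j$. When $M_j\ge1$, Bernstein's inequality shows that $|S_j|\ge M_j-1$ on an arc of length $2^{-j}/M_j$. Therefore $e^{M_j}/M_j\le C2^j\int(e^{S_j}+e^{-S_j})$, and Markov's inequality gives
\[ \pp\big(M_j>2j\log2+\sqrt j\,\big)\le Cje^{-\sqrt j}. \]
Almost surely this event occurs for only finitely many $j$.

Now let $\xi$ be given by \eqref{limit}, and condition on $Y$. Let $y\in Y$ have $|\sigma_y|\ge1$. The other points contribute a bounded amount to $S_j(y)$. So $\operatorname{sgn}(\sigma_y)S_j(y)$ is $2|\sigma_y|j\log2+O(1)$ plus a Gaussian random walk with variance $2j\log2+O(1)$. By the law of the iterated logarithm, the same event occurs for infinitely many $j$.
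\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
It is enough to show that every subsequence has a further one along which $\ee|W_\lambda|\to0$. By Lemmas \ref{corners} and \ref{singular}, we may assume that we are in the setting of this subsection with $q=1$. The long runs then consist of some gaps, followed by some blocks, followed by some gaps. We may also assume that $\row(\lambda)\to\infty$ and $\theta\le1$, or that $\col(\lambda)\to\infty$ and $\theta\ge1$.

In the first case there are at least two long blocks. So there is a block--block cluster, and a charge of size $\theta^{-1/2}\ge1$. In the second case there are at least three long gaps. So there is a gap--gap cluster, and a charge of size $\theta^{1/2}\ge1$. Lemma \ref{singular} completes the proof.
\end{proof}

\section{Nondegenerate Limits}\label{nondeg}

This section proves part (2) of Theorem \ref{main}. Subsection \ref{gen} gives a moment bound in the Gaussian model. The three later subsections treat $\beta>2$, $\beta<2$ and $\beta=2$.

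\subsection{General theory}\label{gen}

Suppose that $\theta\ne1$, and put $\gamma=\min(\theta,1/\theta)$. Let $f_j=g_j$ if $\theta<1$, and $f_j=(-1)^je_j$ if $\theta>1$. In the Gaussian model, after a change of the signs of the $Z_m$ in the second case,
\[ \sum_jf_jz^j=\exp\Big(\sqrt\gamma\sum_{m\ge1}Z_mz^m/\sqrt m\Big). \]
Fix $p$ with $1<p<1/\gamma$, and let $p^*=2p/(2p-1)<2$. For a smooth function $\phi$ on $\TT$ and integers $k\ge0$ and $J\ge2k$, define
\[ B_k(\phi)=\sum_{j=0}^J\widehat\phi(k-j)f_j\in\Lambda . \]
The cutoff $J$ does not affect the estimates and is omitted from the notation.

We use the elementary estimate
\begin{equation}\label{logsum}
\re\sum_{m\le K}\frac{(y\overline{y'})^m}{m}=\log\min\big(K,|y-y'|^{-1}\big)+O(1),
\end{equation}
and two theorems of Kahane \cite{Ka} (see also \cite[Theorems 2.1 and 2.11]{RV}). For a continuous centered Gaussian field $Y$, call $\int e^{Y-\ee Y^2/2}$ its \emph{mass}. The first theorem says that the moments of order at least one of the mass increase when the covariance is increased pointwise. The second says that the masses on $\TT$ of the fields $2\sqrt\gamma\re\sum_{m\le K}Z_my^m/\sqrt m$ are bounded in $L^{p'}$, uniformly in $K$, for every $p'<1/\gamma$.

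\begin{lemma}\label{chaos}
For each $t\ge1$ there are constants $A$ and $C$ with the following property. If the supports of $\phi_1,\dots,\phi_t$ are at mutual distance at least $\delta\in(0,1]$, then for all $k_1,\dots,k_t\ge0$,
\[ \Big\|\prod_aB_{k_a}(\phi_a)\Big\|_{2p,\G}\le C\delta^{-A}\prod_a\|\phi_a\|_{C^A}(1+k_a)^{(\gamma-1)/2}. \]
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ and $p'$ with $p(1+\varepsilon)<p'<1/\gamma$. Define $q$ by $\frac1{2p}=\frac tq+\frac{1+\varepsilon}{2p'}$. We take $A\ge q/4+2$, and may assume that $\|\phi_a\|_{C^A}=1$.

\emph{Step 1: one factor.} Drop the index $a$, let $I$ be the support of $\phi$, and let $K$ be the least power of $2$ with $K\ge2k+2$. For $2^i\le m<2^{i+1}$, let $Z_m(s)$ be a complex Brownian motion which is zero until time $i$, runs during $[i,i+1]$, and then stays at $Z_m$. These motions are independent. For $0\le s\le\log_2K$ put
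\[ \Phi_s(y)=\sqrt\gamma\sum_mZ_m(s)y^m/\sqrt m,\qquad N_s=\widehat{\phi e^{\Phi_s}}(k). \]
Let $N$ be the final value of $N_s$. For $j<K$, the $j$th coefficient of the final $e^{\Phi_s}$ is $f_j$. For $j>2k$, both that coefficient and $f_j$ have $L^q$ norm $O(j^{q/4})$, since $\|e^{\Phi_i(y)}\|_q\le C2^{iq/4}$. Moreover $|\widehat\phi(k-j)|\le Cj^{-A}$ for such $j$. Hence
\[ \|B_k(\phi)-N\|_q\le C/K . \]
Also $|N_0|=|\widehat\phi(k)|\le C/K$.

The process $N_s$ is a continuous martingale, because it is holomorphic in the $Z_m(s)$. Its total bracket is
\[ V=\sum_i\int_i^{i+1}\sum_{2^i\le m<2^{i+1}}\frac\gamma m\big|\widehat{\phi e^{\Phi_s}}(k-m)\big|^2ds . \]
If $2^{i+1}\le k/2$, apply Parseval's identity to the angular derivative of $\phi e^{\Phi_s}$. Otherwise $2^i\asymp K$, and we apply it to $\phi e^{\Phi_s}$ itself. In both cases the inner sum is at most
\[ C\,2^iK^{-2}\int_I\big(1+4^{-i}|\Phi_s'|^2\big)|e^{\Phi_s}|^2\le C\,2^iK^{-2}\sum_{\omega^4=1}\int_Ie^{Y_{s,\omega}}, \]
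where $Y_{s,\omega}=\re(2\Phi_s+\omega2^{-i}\Phi_s')$. By \eqref{logsum}, for $s\in[i,i+1]$ and $s'\in[i',i'+1]$,
\begin{equation}\label{cov}
\ee\,Y_{s,\omega}(y)Y_{s',\omega'}(y')=2\gamma\log\min\big(2^i,2^{i'},|y-y'|^{-1}\big)+O(1).
\end{equation}
Thus $\int_Ie^{Y_{s,\omega}}$ is at most $C2^{i\gamma}$ times the mass of $Y_{s,\omega}$ on $I$. Since $\sum_i2^{i(1+\gamma)}\le CK^{1+\gamma}$, we obtain
\[ V\le CK^{\gamma-1}\mathcal M, \]
where $\mathcal M$ is an average, with deterministic weights, of these masses.

The exponential inequality for continuous martingales gives $\pp(|N-N_0|>u,\ V\le v)\le4e^{-u^2/4v}$. Apply it on each of the events $2^j\le1+\mathcal M<2^{j+1}$ and sum over $j\geq0$. This shows that $|N-N_0|K^{(1-\gamma)/2}(1+\mathcal M)^{-(1+\varepsilon)/2}$ has uniformly Gaussian tails. Altogether
\[ |B_k(\phi)|\le K^{(\gamma-1)/2}\,U\,(1+\mathcal M)^{(1+\varepsilon)/2},\qquad\|U\|_q\le C . \]

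\emph{Step 2: the product.} By H\"older's inequality it remains to bound $\|\prod_a(1+\mathcal M_a)\|_{p'}$ by a constant times a power of $1/\delta$. Expand the product and use Minkowski's inequality. It is enough to bound in $L^{p'}$ a product of masses of fields $Y_a=Y_{s_a,\omega_a}$ on the supports $I_a$, with $a$ in a subset of $\{1,\dots,t\}$. Say $s_a\in[i_a,i_a+1]$.

By \eqref{cov}, the covariances between different $a$ are $O(\log(2/\delta))$. So up to a factor $C\delta^{-C}$, this product is the mass on $\prod_aI_a$ of the field $\sum_aY_a(y_a)$. The covariance of that field is at most the covariance of $\sum_a\widetilde Y_a(y_a)+\mathcal N$. Here the $\widetilde Y_a$ are independent copies of $2\re\Phi_{i_a}$, and $\mathcal N$ is an independent normal with variance $C\log(2/\delta)$. Kahane's two theorems now give the bound.
\end{proof}

The next lemma separates the variables in the test functions below.

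\begin{lemma}\label{whitney}
Given $t$ and $A$, there is an integer $L$ such that each function $\psi=\prod_{a<b}(1-(y_a/y_b)^{\pm1})^L$ on $\TT^t$ can be written as $\sum_\iota\prod_a\phi_{\iota,a}(y_a)$. The $\phi_{\iota,a}$ are smooth, for each $\iota$ their supports are at mutual distance at least $\delta_\iota\in(0,1]$, and
\[ \sum_\iota\delta_\iota^{-A}\prod_a\|\phi_{\iota,a}\|_{C^A}<\infty . \]
\end{lemma}

\begin{proof}
Assume $t\ge2$. Let $c$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. Put $c_j=\prod_{a<b}c(4^j|y_a-y_b|^2)$ and $\psi_j=\psi(c_j-c_{j-1})$, so that $\psi=\sum_{j\ge0}\psi_j$. On the support of $\psi_j$, the smallest $|y_a-y_b|$ lies in $[2^{-j},2^{2-j}]$. Hence $\|\psi_j\|_{C^B}\le C2^{j(B-L)}$ for $B\le L$.

Take a partition of unity on $\TT$ by $O(2^j)$ functions with $C^A$ norm $O(2^{jA})$, supported on arcs of length $2^{-j-2}$. Keep those products $\prod_a\pi_a(y_a)$ of them whose support meets that of $\psi_j$. Their arcs are at least $2^{-j-1}$ apart, and
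\[ \psi_j=\sum_\pi\sum_{m\in\mathbb{Z}^t}\widehat{\psi_j}(m)\prod_ay_a^{m_a}\pi_a(y_a). \]
With $B=tA+t+1$, these terms contribute $O(2^{j(B-L+t+tA+A)})$ to the sum in the lemma. This is summable in $j$ if $L$ is large.
\end{proof}

From now on $L$ is given by Lemma \ref{whitney}, for the $A$ of Lemma \ref{chaos}. We write $R_a$ for the operator which raises the $a$th index in a product of $t$ factors. Factors with a negative index are zero.

\subsection{The case $\beta>2$}

\begin{theorem}\label{columns}
If $\beta>2$ and $\col(\lambda)=t$, then $\ee|W_\lambda|$ is at least a positive constant depending only on $\beta$ and $t$.
\end{theorem}

\begin{proof}
We may assume that $\lambda_n=0$ and $t\geq1$. Let $k_1\ge\dots\ge k_t$ be the heights of the columns, and consider the test function
\[ F=\prod_{a<b}(1-R_aR_b^{-1})^L\,f_{k_1}\cdots f_{k_t}. \]
Apart from the first term, every term has an index vector which, once sorted, strictly dominates $\lambda'$. By \eqref{tri} such terms are orthogonal to $P_\lambda$, and so
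\[ |\langle F,W_\lambda\rangle|=\|P_\lambda\|_2 . \]

Apply Lemma \ref{whitney} with $R_a=y_a^{-1}$, and take the cutoff $J=2n$. This gives $F=\sum_\iota\prod_aB_{k_a}(\phi_{\iota,a})$. Write $T=T_{n-1}$. By Lemma \ref{model}, $f_j(x)=f_j(T)-\eta\overline{f_{n-j}(T)}$, and therefore
\[ |B_k(\phi)(x)|\le|B_k(\phi)(T)|+|B_{n-k}(\bar\phi)(T)| . \]
Multiply these inequalities over $a$ and expand. Each of the $2^t$ terms is the modulus of an element of $\Lambda$ evaluated at $T$, so Lemma \ref{compare} applies to it. Lemmas \ref{chaos}, \ref{whitney} and \ref{norms}(2) then give
\[ \|F\|_{2p}\le C\prod_a\min(k_a,n-k_a)^{(\gamma-1)/2}\le C'\|P_\lambda\|_2 . \]
Hence $\|W_\lambda\|_{p^*}\ge1/C'$. Interpolating between $L^1$ and $L^2$ finishes the proof.
\end{proof}

\subsection{The case $\beta<2$}

Here $\gamma=\theta$ and $f_j=g_j$. We first treat rows of length $o(n)$.

\begin{lemma}\label{short}
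Suppose that $\lambda$ has $t$ nonzero entries, with $t$ fixed, and that all of them are $o(n)$. Then $\liminf\ee|W_\lambda|>0$.
\end{lemma}

\begin{proof}
Write $\lambda=[\mu,\nu]$. We may assume that $\mu$ has a fixed number $s$ of parts. Let $(k_1,\dots,k_t)=(\mu_1,\dots,\mu_s,\nu_1,\dots,\nu_{t-s})$ and $\Pi=\prod_ak_a^{(\theta-1)/2}$. Define
\[ F=\prod_{\substack{a<b\le s\ \text{or}\\ s<a<b}}(1-R_aR_b^{-1})^L\prod_{a\le s<b}(1-R_a^{-1}R_b^{-1})^L\;g_{k_1}\cdots g_{k_s}\,\overline{g_{k_{s+1}}\cdots g_{k_t}} . \]
Expand $F$ in products $P_\kappa\overline{P_\tau}$ using \eqref{tri}. All of these have $|\kappa|\le|\mu|$ and $|\tau|\le|\nu|$. By Lemma \ref{twosided}, only $P_\mu\overline{P_\nu}$ can have a component along $P_\lambda$. By \eqref{tri}, this product arises only from the first term of $F$. Thus, by Lemma \ref{norms}(1),
\begin{equation}\label{overlap}
\langle F,W_\lambda\rangle=\frac{\|P_\lambda\|_2}{\|P_\mu\|_{2,\G}^2\|P_\nu\|_{2,\G}^2}\asymp\Pi .
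\end{equation}

Apply Lemma \ref{whitney} with $R_a=y_a^{-1}$ for $a\le s$ and $R_a=y_a$ for $a>s$. Take the cutoffs $J_a=2k_a+Lt$. This gives
\[ F=\sum_\iota\prod_{a\le s}B_{k_a}(\phi_{\iota,a})\prod_{a>s}\overline{B_{k_a}(\overline{\phi_{\iota,a}})} . \]
Removing the outer conjugation bars does not change the modulus of a term, and turns it into an element $H_\iota$ of $\Lambda$. So $|F|\le\sum_\iota|H_\iota|$.

Each $H_\iota$ is a combination of $P_\kappa$ with at most $t$ rows and with $|\kappa|=o(n)$, uniformly in $\iota$. For these $\rho_\kappa=1-o(1)$. Hence $\|H_\iota-H_\iota^\rho\|_2\le o(1)\|H_\iota^\rho\|_2$. By Lemmas \ref{compare}, \ref{chaos} and \ref{whitney}, $\sum_\iota\|H_\iota^\rho\|_{2p}\le C\Pi$. Therefore
\[ |\langle F,W_\lambda\rangle|\le C\Pi\big(\|W_\lambda\|_{p^*}+o(1)\big), \]
and \eqref{overlap} gives the result.
\end{proof}

Longer rows are removed one at a time. Put
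\[ u_i=\prod_{j\ne i}(1-x_j/x_i)^\theta,\qquad\zeta=\frac{\Xi_n}{\Xi_{n-1}}\asymp n^\theta,\qquad X=\frac\zeta n\sum_i|u_i|^{-2}. \]
Then $d\pp_n=\zeta^{-1}|u_1|^2dx_1\,d\pp_{n-1}$, so $\ee X=1$. The function $u_1$ is an absolutely convergent power series in $1/x_1$ with constant term $1$. Hence, with $\lambda^-=(\lambda_2,\dots,\lambda_n)$,
\begin{equation}\label{top}
\int_\TT x_1^{-\lambda_1}(D_1P_\lambda)\,u_1\,dx_1=\lambda_1P_{\lambda^-}(x_2,\dots,x_n).
\end{equation}

\begin{lemma}\label{ui}
The variables $X$, for $n\geq2$, are uniformly integrable.
\end{lemma}

\begin{proof}
Fix an integer $M\geq1$, and put $m=Mn$ and $X_m=\zeta n^{-1}m^{-2}|\nabla P_{(m)}|^2$. We show that $\sqrt{X_m}$ is close to $\sqrt X$ in $L^2$, and that $X_m$ is bounded in $L^p$.

Let $u=x_1^{-m}D_1P_{(m)}/m$. We have $\ee|u_1^{-1}|^2=\zeta^{-1}$, and \eqref{top} gives $\langle u,u_1^{-1}\rangle=\zeta^{-1}$. By \eqref{steinid} and \eqref{norm1},
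\[ \ee|u|^2=\frac{\epsilon_{(m)}\|P_{(m)}\|_2^2}{nm^2}=\frac{m+\theta(n-1)}{m\zeta}\prod_{j=1}^{n-1}h(m+\theta j)=\frac{1+O(1/M)}\zeta . \]
By symmetry and the triangle inequality in $\mathbb{C}^n$,
\[ \ee\big|\sqrt X-\sqrt{X_m}\big|^2\le\zeta\,\ee|u-u_1^{-1}|^2=O(1/M). \]

Next let $g(z)=\sum_jg_jz^j$. Partial fractions give
\[ \sum_iD_ig(z)\overline{D_ig(w)}=\frac{\theta z\bar w}{1-z\bar w}\big(\theta n+z\partial_z+\bar w\partial_{\bar w}\big)g(z)\overline{g(w)}, \]
and so
\[ |\nabla g_m|^2=\theta\sum_{j<m}(\theta n+2j)|g_j|^2 . \]
For $j\le Mn$, the number $\rho_{(j)}$ is bounded below in terms of $M$. Lemma \ref{compare}, and Lemma \ref{chaos} with $t=1$ and $\phi=1$, give $\|g_j\|_{2p}^2\le C_M(1+j)^{\theta-1}$. Since $P_{(m)}/g_m\asymp m^{1-\theta}$,
\[ \|X_m\|_p\le C_M\,n^{\theta-3}\,n^{2-2\theta}\,n^{1+\theta}=C_M . \]
As $M$ is arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{rows}
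If $\beta<2$ and $\row(\lambda)$ is bounded, then $\liminf\ee|W_\lambda|>0$.
\end{theorem}

\begin{proof}
After shifting the entries and passing to a subsequence, $\lambda$ has a fixed number $t$ of nonzero entries. We use induction on $t$, the case $t=0$ being trivial. Conjugating if necessary, assume that $k=\lambda_1=\max_i|\lambda_i|$.

Suppose that $\ee|W_\lambda|\to0$ along a subsequence. By Lemma \ref{short}, we may assume that $k\ge\varepsilon n$ for some $\varepsilon>0$. Take absolute values in \eqref{top} and integrate against $\pp_{n-1}$. Symmetry and the Cauchy--Schwarz inequality give
\[ k\,\ee|P_{\lambda^-}|\le\frac\zeta n\,\ee\sum_i\frac{|D_iP_\lambda|}{|u_i|}\le\sqrt{\zeta/n}\;\ee\big[\sqrt X\,|\nabla P_\lambda|\big], \]
where the expectation on the left is in $n-1$ variables. Now $\epsilon_\lambda\le C_\varepsilon k^2$, and Lemma \ref{norms}(1) gives $\|P_\lambda\|_2^2\le Cn^{1-\theta}\|P_{\lambda^-}\|_2^2$. Hence, with $V=|\nabla W_\lambda|^2/\epsilon_\lambda$,
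\[ \ee|W_{\lambda^-}|\le C_\varepsilon\,\ee\sqrt{XV}. \]
We have $\ee V=1$, and $V\to0$ in probability by Lemma \ref{stein}. Since $X$ is uniformly integrable, the right side tends to zero. But $\lambda^-$ has $t-1$ nonzero entries, so this contradicts the induction hypothesis.
\end{proof}

\subsection{The case $\beta=2$}

The following lemma holds for all $\beta$.

\begin{lemma}\label{bounded}
Fix partitions $\mu$ and $\nu$. Every subsequence has a further one along which $W_{[\mu,\nu]}$ converges in distribution, with all moments, to a polynomial in the $Z_k$ and $\overline{Z_k}$ of degree exactly $|\mu|+|\nu|$.
\end{lemma}

\begin{proof}
The coefficients in Lemma \ref{twosided} are bounded in $n$, because $\|P_\mu\overline{P_\nu}\|_2$ is bounded and $\|P_{[\kappa,\tau]}\|_2\asymp1$. By induction, $P_{[\mu,\nu]}$ is $P_\mu\overline{P_\nu}$ plus a bounded combination of products $P_\kappa\overline{P_\tau}$ with $|\kappa|+|\tau|<|\mu|+|\nu|$. Pass to a subsequence along which the coefficients and the norm converge, and use the convergence of the moments of the $\xi_k$. The degree is as stated since $p_1^{|\mu|}$ occurs in $P_\mu$ \cite[VI.10]{Mac}.
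\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Theorems \ref{columns} and \ref{rows} cover $\beta\ne2$. If $\row(\lambda)+\col(\lambda)$ is bounded, then up to a shift there are only finitely many possibilities $[\mu,\nu]$. By Lemma \ref{bounded}, every subsequential limit of $|W_\lambda|$ has second moment one.
\end{proof}

\section{Limit Laws}\label{examples}

This section shows that normal approximation is confined to the trace, and then specializes to Dyson's ensembles.

\subsection{Normal approximation}

\begin{proof}[Proof of Theorem \ref{normal}]
If $\row(\lambda)=\col(\lambda)=1$, then $|W_\lambda|=|p_1|/\|p_1\|_2$. The law of $W_\lambda$ is rotation invariant, since $P_\lambda$ is homogeneous of nonzero degree. So $W_\lambda$ tends to a standard complex normal.

Conversely, suppose that $W_\lambda$ tends to a standard real or complex normal $W$. Since the second moments converge, $|W_\lambda|^2$ is uniformly integrable. By Lemmas \ref{corners} and \ref{singular}, every subsequence has a further one to which Lemma \ref{cluster} applies with $q=1$ and with all charges of size less than one. In particular all the charges have the same value $\sigma$.

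Suppose that $Y$ is nonempty. Let $\mathcal D_K$ be the density of the coordinates $K_0<k\le K$ of \eqref{limit} with respect to the standard Gaussian law. Let $f$ be a bounded continuous function of these coordinates, and let $m\ge2$ be an integer. Uniform integrability and H\"older's inequality give
\[ \lim\big|\ee\,|W_\lambda|^2f(\xi)\big|\le\|W\|_{2m}^2\,\|f(Z)\|_{m/(m-1)} . \]
Hence $\|\mathcal D_K\|_m\le\|W\|_{2m}^2$ for every $K$. On the other hand, if $Y_1,\dots,Y_m$ are independent copies of $Y$, a Gaussian integration gives
\[ \|\mathcal D_K\|_m^m=\ee\exp\Big(2\sigma^2\sum_{i<j}\ \sum_{y\in Y_i,\,y'\in Y_j}\re\sum_{K_0<k\le K}\frac{(y\overline{y'})^k}k\Big). \]
Restrict to the event that the first points of $Y_1,\dots,Y_m$ all lie in a given arc of length $1/K$. By \eqref{logsum}, the right side is at least a constant times $K^{\sigma^2m(m-1)-m}$. For large $m$ this is unbounded in $K$, a contradiction.

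So $Y$ is empty, and the only long runs are the two end gaps and one block. Up to a shift, $\lambda$ is then a fixed $[\mu,\nu]$. By Lemma \ref{bounded}, $|W|$ has the law of the modulus of a polynomial of degree $|\mu|+|\nu|$ in Gaussian variables. A polynomial of degree two or more has tails heavier than Gaussian \cite[Theorem 6.12]{Ja}, and degree zero would give $|W|=1$. Thus $|\mu|+|\nu|=1$.
\end{proof}

\subsection{Example: $U(n)/O(n)$}

Here $\beta=1$, and the spherical functions are the zonal polynomials. By Theorem \ref{main}, $W_\lambda$ degenerates exactly when $\row(\lambda)\to\infty$. For instance $W_{(1^k)}\to0$ in probability when $\min(k,n-k)\to\infty$, while $W_{(k)}$ and $W_{(k,0,\dots,0,-l)}$ never degenerate. For a single row of length $o(n)$, the limit can be deduced from \cite{NPSV}.

\begin{theorem}\label{onerow}
Let $\beta<2$, $k\to\infty$ and $k=o(n)$. Then $W_{(k)}$ converges in distribution to $\Gamma(1-\theta)^{-1/2}\mathcal E^{-\theta/2}Z$, where $\mathcal E$ is a standard exponential and $Z$ is an independent standard complex normal.
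\end{theorem}

\begin{proof}
Let $s=\|g_k\|_{2,\G}$. By \eqref{norm2}, $\|g_k(\chi_m)\|_2=(1+o(1))s$ uniformly in $m\ge n$. By Lemma \ref{compare}, $\|g_k(T_{n-1})\|_2\ge\rho_{(k)}\|g_k(\chi_n)\|_2=(1-o(1))s$. By \eqref{mart}, $g_k(T_{n-1})$ is an orthogonal projection of each $g_k(\chi_m)$. So $\|g_k(\chi_n)-g_k(\chi_m)\|_2=o(s)$ uniformly in $m\ge n$. Letting $m\to\infty$, we see that $W_{(k)}$ has the same limit as $g_k/s$ in the Gaussian model. That limit is the stated one, by \cite[Theorem 1.1]{NPSV}.
\end{proof}

For $\beta=1$ the limit is $(\pi\mathcal E)^{-1/4}Z$, which has variance one and infinite fourth moment.

\subsection{Example: $U(2n)/USp(2n)$}

Here $\beta=4$, and $W_\lambda$ degenerates exactly when $\lambda_1-\lambda_n\to\infty$. The roles of rows and columns are exchanged. Thus $W_{(k)}\to0$ in probability as $k\to\infty$, while no sequence with a bounded number of columns degenerates. For $k\to\infty$ and $k=o(n)$, the limit of $W_{(1^k)}$ is again $(\pi\mathcal E)^{-1/4}Z$, by \cite{NPSV}.

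\subsection{Example: $U(n)$}

Here $\beta=2$, the $W_\lambda$ are the irreducible characters, and both charges have the critical size one. So a long row and a long column each force degeneration. Theorem \ref{main} recovers the convergence to zero proved in \cite{NPS} for exterior powers and in \cite{VX} for symmetric powers.

\end{document}
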